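\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Sharp bounds and asymptotic expansion for the velocity of fronts driven by a line of fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ignition fronts in a strip of diffusivity $d$, coupled to a line of diffusivity $D$, are known to have a velocity $c(D)\sim c_\infty\sqrt D$. We prove that $c(D)$ increases, that $c(D)/\sqrt D$ decreases, and that $0<c(D)^2-c_\infty^2D<4d\max f'$ for every $D>0$, where $f$ is the reaction term. The constant $4$ is optimal. We expand $c(D)/\sqrt D$ to all orders in $1/D$. We also answer a question of Dietrich: if $c_0$ is the velocity of the homogeneous equation with unit diffusivity, then $c_\infty<c_0/2$, and this is optimal for every $f$. Finally, a line with $D\le 2d$ does not accelerate propagation, in a strip or in the half-plane, for ignition and for positive nonlinearities.
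\end{abstract}

\section{Introduction}

Our subject is the dependence on $D>0$ of the velocity $c$ in the problem
\begin{equation}\label{normal}
\begin{cases}
-Du''+cu'=v(x,0)-\mu u, & x\in\R,\\
-d\Delta v+c\,\partial_xv=f(v), & (x,y)\in\Omega_L:=\R\times(-L,0),\\
d\partial_yv(x,0)=\mu u-v(x,0),\quad \partial_yv(x,-L)=0, & x\in\R,
\end{cases}
\end{equation}
where $d,\mu,L>0$ are given, and where $\mu u$ and $v$ must tend to $0$ as $x\to-\infty$ and to $1$ as $x\to+\infty$, uniformly in $y$. Its solutions are the profiles of the travelling waves $(u(x+ct),v(x+ct,y))$, in the strip, of
\begin{equation}\label{readi}
\begin{cases}
\partial_tu-D\partial_{xx}u=v|_{y=0}-\mu u,\\
\partial_tv-d\Delta v=f(v),\\
d\partial_yv|_{y=0}=\mu u-v|_{y=0}.
\end{cases}
\end{equation}

Berestycki, Roquejoffre and Rossi \cite{BRR} proposed \eqref{readi}, in the half-plane $y<0$, as a model for an invasion along a road. For $f$ of KPP type they found that the spreading speed is $2\sqrt{df'(0)}$ as long as $D\le2d$, is larger past this threshold, and is asymptotically proportional to $\sqrt D$. In that case the speed can be read off the system linearised at $0$. This is no longer so for the following nonlinearities.

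\begin{assumption}\label{asf}
$f\in C^\infty([0,1])$, $f'(1)<0$, and there is $\theta\in(0,1)$ such that $f=0$ on $[0,\theta]\cup\{1\}$ and $f>0$ on $(\theta,1)$.
\end{assumption}

This is in force unless stated otherwise. We set
$$K=\max_{[0,1]}f',\qquad F(s)=\int_0^sf,$$
and we call $c_0$ the velocity of the homogeneous front
\begin{equation}\label{homo}
-\phi''+c_0\phi'=f(\phi),\qquad \phi(-\infty)=0,\quad\phi(+\infty)=1.
\end{equation}
We build on two results of Dietrich.

\begin{thm}[\cite{D15,D17}]\label{known}\
\begin{enumerate}[i)]
\item For each $D>0$ there is exactly one $c=c(D)>0$ for which \eqref{normal} has a classical solution. This solution is unique up to translation, and $0<\mu u,v<1$ and $u',\partial_xv>0$ up to the boundary. Any supersolution of \eqref{normal} with $c=c(D)$ and the same limits is a translate of it.
\item There is $c_\infty>0$ such that $c(D)/\sqrt D\to c_\infty$ as $D\to+\infty$.
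\end{enumerate}
\end{thm}

The limit in ii) is obtained by compactness, so it gives no estimate at a given $D$. Our first result turns it into an inequality valid for all values of the parameters.

\begin{thm}\label{main}
The function $c(D)$ is smooth and strictly increasing on $(0,+\infty)$, and $c(D)/\sqrt D$ is strictly decreasing. Moreover
\begin{alignat}{2}
c_\infty^2D&<c(D)^2<c_\infty^2D+4Kd&\qquad&\text{for all }D>0,\label{two}\\
c_\infty^2D+\frac{c_\infty^4}{4K}\,d&<c(D)^2&&\text{for all }D\ge d.\label{low}
\end{alignat}
Whatever $D$ and $d$, the number $4$ cannot be lowered in either estimate if it is to hold for all $f,\mu,L$.
\end{thm}

Hence $c(D)-c_\infty\sqrt D$ is exactly of order $D^{-1/2}$. Although the limit $D\to+\infty$ is a singular perturbation, there is a complete expansion.

\begin{thm}\label{expansion}
There are real numbers $b_1,b_2,\dots$ such that, for every $N$,
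$$c(D)=\sqrt D\Big(c_\infty+\frac{b_1}D+\dots+\frac{b_N}{D^N}+O(D^{-N-1})\Big)\qquad\text{as }D\to+\infty,$$
and $dc_\infty^3/(8K)\le b_1\le 2Kd/c_\infty$.
\end{thm}

How $c_\infty$ compares with $c_0$ is left open in \cite[Remark 1.1]{D17}. We give the optimal comparison, for finite $D$ as well. Let
$$\bar c(D)=c_0\sqrt d\quad\text{if }D\le2d,\qquad\qquad\bar c(D)=\frac{c_0D}{2\sqrt{D-d}}\quad\text{if }D\ge2d.$$

\begin{thm}\label{compare}
We have $c(D)<\bar c(D)$ for all $D>0$, and $c_\infty<c_0/2$. For each fixed $f,d,D$,
$$\sup_{\mu,L>0}c(D)=\bar c(D),\qquad\sup_{\mu,L>0}c_\infty=\frac{c_0}2,\qquad\inf_{\mu,L>0}c_\infty=0.$$
\end{thm}

\begin{rmq}
The upper bounds of \cite{D15,D17} have the same form, with $2\sqrt{\operatorname{Lip}f}$ in place of $c_0$. They come from exponential supersolutions, and they do not decide whether a given line speeds the front up or slows it down.
\end{rmq}

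No constant in \eqref{two}, \eqref{low} or $\bar c$ degenerates as $\theta\to0$ or $L\to+\infty$. This leads to two extensions. When $\theta=0$, $c_0$ denotes the minimal velocity in \eqref{homo}.

\begin{thm}\label{ext}
Let $f$ satisfy Assumption \ref{asf}, with $\theta=0$ now allowed.
\begin{enumerate}[i)]
\item There is a smallest velocity $c(D)$ for which \eqref{normal} has a solution non-decreasing in $x$, and $c(D)/\sqrt D$ tends to some $c_\infty>0$. The monotonicity properties and the inequalities of Theorems \ref{main} and \ref{compare} hold in the non-strict sense.
\item Let $(u,v)$ be the bounded solution of \eqref{readi} in the half-plane with continuous, compactly supported initial data $0\le\mu u_0,v_0<1$. Then for every $c>\bar c(D)$,
$$\lim_{t\to+\infty}\ \sup_{|x|\ge ct,\ y\le0}\big(u(t,x)+v(t,x,y)\big)=0.$$
\end{enumerate}
\end{thm}

Thus the absence of enhancement for $D\le2d$ found in \cite{BRR} does not depend on the KPP hypothesis. In the half-plane we prove only this upper bound.

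As in \cite{D17}, we measure $x$ in units of $\sqrt D$ from now on, and we put
$$\e=d/D,\qquad\gamma(\e)=c(D)/\sqrt D.$$
The velocity is then $\gamma$, and the horizontal diffusivity is $1$ on the line and $\e$ in the strip.

\subsection*{Some related results}
Dietrich and Roquejoffre \cite{DR} proved that $c(D)$ is the spreading speed of \eqref{readi} in the strip, for front-like data and for large compactly supported data. For KPP nonlinearities, monotonicity in $D$ and the limit $D\to+\infty$ were studied in a strip by Tellini \cite{T}, and monotonicity in cylinders by Bogosel, Giletti and Tellini \cite{BGT}. Both works rely on the linearisation at $0$. Caffarelli and Roquejoffre \cite{CR} estimated the velocity in a free boundary version of the model. For ignition fronts in a strong shear flow, the analogue of Theorem \ref{known} ii) is due to Hamel and Zlato\v s \cite{HZ}.

Fronts are not convex, so the comparison principle does not order the velocities associated with two diffusivities. The same difficulty arises for the bistable Lotka--Volterra system, for which we refer to Kenne \cite{Ke}.

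Several of our tools are borrowed. The implicit function theorem in weighted spaces is used for \eqref{normal} in \cite{D15}, and expressing the derivative of a velocity through the adjoint kernel is classical. Testing with the logarithm of the ratio of the direct and adjoint eigenfunctions comes from work of Liu and Lou \cite{LL} and of Liu, Lou, Peng and Zhou \cite{LLPZ} on principal eigenvalues; see \cite{M} for the link with the Donsker--Varadhan formula. The resulting quantity is the entropy production of a stationary Markov process. Lemma \ref{oneD} is a form of the variational characterisation of $c_0$ by Benguria and Depassier \cite{BD} and by Lucia, Muratov and Novaga \cite{LMN}. The passage from ignition to positive nonlinearities follows Berestycki and Nirenberg \cite{BN}.

\subsection*{Organisation of the paper}
The main idea is to estimate the derivative of $\gamma$ and to integrate from $\e=0$.
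\begin{itemize}
\item Section \ref{s:first} collects a priori properties of the fronts.
\item Section \ref{s:lin} studies the linearised system and gives a formula for $d\gamma/d\e$.
\item Section \ref{s:main} bounds this derivative, which gives the estimates of Theorem \ref{main}.
\item Section \ref{s:exp} bounds all higher derivatives near $\e=0$ and proves Theorem \ref{expansion}.
\item Section \ref{s:comp} proves Theorem \ref{compare} and the optimality in Theorem \ref{main}.
\item Section \ref{s:ext} proves Theorem \ref{ext}.
\end{itemize}

\section{Exponential supersolutions, integral identities}\label{s:first}

We treat the line and the strip as one object. Let $Y=\{*\}\cup[-L,0]$, where the isolated point $*$ stands for the line. Let $\nu$ be Lebesgue measure on $[-L,0]$ plus a mass $1/\mu$ at $*$, and let $|Y|=L+1/\mu$. The symbol $\iint$ denotes integration on $\R\times Y$ against $dx\,d\nu$, and $\int$ alone denotes integration in $x\in\R$. On functions of $x$, a prime is $\partial_x$. A dot is $d/d\e$.

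Let $\chi$ be the indicator function of $[-L,0]$ and $a=1-\chi+\e\chi$. For a function $Z$ on $\R\times Y$, put $[Z]=Z(\cdot,*)-Z(\cdot,0)$ and
$$AZ=\mu[Z]\ \text{ on the line},\qquad AZ=-d\partial_{yy}Z\ \text{ in the strip}.$$
Whenever $A$ is applied to $Z$, it is understood that
\begin{equation}\label{bc}
d\partial_yZ(\cdot,0)=[Z],\qquad\partial_yZ(\cdot,-L)=0.
\end{equation}
Then
$$\int_Y(AZ)\Phi\,d\nu=\cE(Z,\Phi):=d\int_{-L}^0\partial_yZ\,\partial_y\Phi\,dy+[Z][\Phi].$$
We write $\cE(Z)=\cE(Z,Z)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{osc}
(\osc_YZ)^2\le(1+L/d)\,\cE(Z).
\end{equation}
The function $W$ equal to $\mu u$ on the line and to $v$ in the strip solves
\begin{equation}\label{eq}
\cM W:=-aW''+\gamma W'+AW=\chi f(W).
\end{equation}
For fixed $\e$, elliptic estimates show that all the derivatives of $W$ are bounded. They therefore tend to $0$ as $x\to\pm\infty$.

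\begin{lem}\label{smp}
Let $\e>0$ and $\gamma\in\R$, or $\e=0$ and $\gamma>0$. Let $I$ be an open interval, and let $Z\in C^2(I\times Y)$ satisfy $Z\ge0$ and $\cM Z+CZ\ge0$ for a constant $C\ge0$. Then $Z>0$ or $Z\equiv0$.
\end{lem}
\begin{proof}
Suppose $Z(x_0,y_0)=0$ with $y_0\in[-L,0]$. After an even reflection across $y=-L$, the strong maximum principle (elliptic if $\e>0$, parabolic if $\e=0$) gives $Z(x_0,0)=0$. Then $Z(x_0,*)=d\partial_yZ(x_0,0)\le0$. So if $Z$ has a zero, it has one on the line. There,
$$-Z''+\gamma Z'+(\mu+C)Z\ge\mu Z(\cdot,0)\ge0.$$
Hence $Z(\cdot,*)\equiv0$, and then $Z(\cdot,0)\equiv\partial_yZ(\cdot,0)\equiv0$. Hopf's lemma gives $Z\equiv0$.
\end{proof}

The next lemma is a variant of the tail estimates of \cite{D15,D17}.

\begin{lem}\label{tail}
Let $\e,\gamma>0$. Suppose that $\cM V=0$ and $0\le V\le\theta$ for $x\le x_0$, and that $V\to0$ uniformly as $x\to-\infty$. Then
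$$V\le\theta e^{\lambda_0(x-x_0)}\quad\text{for }x\le x_0,\qquad\lambda_0=\gamma/\max(1,\e).$$
If $\e<1$, then $V=O(e^{\lambda x})$ at $-\infty$ for some $\lambda>\gamma$. The derivatives of $V$ decay at the same rates.
\end{lem}
\begin{proof}
Let $\lambda>0$ and let $\varphi\ge1$ be a function on $Y$ with $\lambda(\gamma-a\lambda)\varphi+A\varphi\ge0$. Then $Z=\theta e^{\lambda(x-x_0)}\varphi-V$ satisfies $\cM Z\ge0$, is non-negative at $x_0$, and tends to $0$ at $-\infty$. Lemma \ref{smp}, applied to $Z-\min Z$, excludes a negative minimum. So $Z\ge0$.

The pair $\lambda=\lambda_0$, $\varphi=1$ is admissible. If $\e<1$, take $\varphi(y)=1+\delta(y+L)^2$ and $\varphi(*)=\varphi(0)+2d\delta L$, with $0<2d\delta<\gamma^2(1-\e)$. The required inequality is strict for $\lambda=\gamma$, so it holds for slightly larger $\lambda$. Local elliptic estimates give the last claim.
\end{proof}

Multiplying \eqref{eq} by $1$, by $W'$ and by $W$, integrating, and using $f(W)W\le f(W)$, we get
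\begin{equation}\label{ids}
\iint\chi f(W)=\gamma|Y|,\qquad\gamma\iint W'^2=LF(1),\qquad\iint aW'^2+\int\cE(W)\le\frac{\gamma|Y|}2.
\end{equation}
Until the end of Section \ref{s:exp} we normalise the fronts by $W(0,*)=(1+\theta)/2$.

\begin{lem}\label{width}
For $0<\eta<(1-\theta)/2$ there is $C_\eta$, independent of $\e$, such that $W\le\theta+\eta$ for $x\le-C_\eta\gamma$ and $W\ge1-\eta$ for $x\ge C_\eta\gamma$.
\end{lem}
\begin{proof}
The points $x$ where $\max_YW>\theta+\eta$ and $\min_YW<1-\eta$ form an interval containing $0$. At such a point, either $\osc_YW\ge\eta/2$, or $W(x,\cdot)$ has all its values in $[\theta+\eta/2,1-\eta/2]$. By \eqref{osc}, the quantity $\cE(W)+\int_{-L}^0f(W)\,dy$ is then at least a positive constant independent of $\e$. Now \eqref{ids} bounds the length of the interval.
\end{proof}

\section{The linearised system}\label{s:lin}

By Theorem \ref{known} ii), there is $\e_0\in(0,1]$ such that $c_\infty/2\le\gamma\le2c_\infty$ on $(0,\e_0]$. In this section $\e$ is either an arbitrary fixed positive number, or ranges over $(0,\e_0]$. In the second case, $\sigma$ and the constants of Lemma \ref{garding} are independent of $\e$.

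Choose $\sigma>0$ with $\sigma\max(1,\e)\le\gamma/2$, and put $q=1+e^{-\sigma x}$. Let $H^k_q$ be the space of those $Z$ for which $\sqrt q\,Z\in H^k(\R)\times H^k(\Omega_L)$. Its norm is written $\|\cdot\|_k$, with $\|Z\|_0^2=\iint qZ^2$. The space $H^k_{1/q}$ is defined likewise. Set
$$w=W',\qquad\cL=\cM-\chi f'(W).$$
Then $\cL w=0$. By Lemma \ref{tail}, \eqref{ids} and elliptic estimates, $w$ lies in every $H^k_q$. The bilinear form of $\cL$,
$$B(Z,\Phi)=\iint\big(aZ'\Phi'+\gamma Z'\Phi-\chi f'(W)Z\Phi\big)+\int\cE(Z,\Phi),$$
is continuous on $H^1_q\times H^1_{1/q}$. We write $|Z|_R$ for the norm of $L^2([-R,R]\times Y)$.

\begin{lem}\label{garding}
There are $R,\kappa,C>0$ such that
\begin{alignat}{2}
B(Z,qZ)&\ge\iint qaZ'^2+\kappa\Big(\|Z\|_0^2+\int q\,\cE(Z)\Big)-C|Z|_R^2&\quad&\text{for }Z\in H^1_q,\label{G1}\\
\|Z\|_1&\le C\big(\|\cL Z\|_0+|Z|_R\big)&&\text{for }Z\in H^2_q\text{ with \eqref{bc}}.\label{G2}
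\end{alignat}
\end{lem}
\begin{proof}
Integration by parts gives
$$B(Z,qZ)=\iint qaZ'^2+\int q\,\cE(Z)+\iint\Big(\frac\sigma2(\gamma-a\sigma)e^{-\sigma x}-q\chi f'(W)\Big)Z^2.$$
The coefficient of $Z^2$ is non-negative on the line. In the strip it is at least $(\sigma\gamma/8-f'(W))q$ for $x\le0$, and at least $-f'(W)q$ everywhere. Recall that $f'=0$ on $[0,\theta]$ and $f'(1)<0$. Lemma \ref{width} therefore gives $R$ such that, in the strip, the coefficient exceeds a fixed positive multiple of $q$ for $|x|\ge R$. By \eqref{osc}, $\int_YZ^2d\nu\le C\big(\cE(Z)+\int_{-L}^0Z^2dy\big)$. This proves \eqref{G1}.

Estimate \eqref{G1} bounds $Z$ and $\partial_yZ$ by the right-hand side of \eqref{G2}. To bound $Z'$ without using ellipticity in $x$, observe that $-\sigma q\le q'<0$, so that
$$\iint qZ'\,\cM Z=\iint\Big(\gamma q+\frac a2q'\Big)Z'^2-\frac12\int q'\,\cE(Z)\ge\frac\gamma2\|Z'\|_0^2.$$
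Hence $\|Z'\|_0\le C(\|\cL Z\|_0+\|Z\|_0)$.
\end{proof}

\begin{lem}\label{kernel}
If $Z\in H^1_q$ is smooth and $\cL Z\le0$, then $Z$ is a multiple of $w$.
\end{lem}
\begin{proof}
Let $t$ be the maximum of $Z/w$ on $[-R,R]\times Y$, and let $V=Z-tw$. The positive part $V^+$ vanishes for $|x|\le R$. Since $[V^+]^2\le[V][V^+]$, we have
$$B(V^+,qV^+)\le B(V,qV^+)\le0.$$
By \eqref{G1}, $V^+=0$. So $-V$ is a non-negative supersolution with a zero, and Lemma \ref{smp} gives $V\equiv0$.
\end{proof}

Let $X^k$ be the space of those $Z\in H^{k+2}_q$ that satisfy \eqref{bc} and $Z(0,*)=0$.

\begin{prop}\label{adjoint}
There is a smooth $\Psi>0$ in $H^1_{1/q}$ with $B(\cdot,\Psi)=0$ and $\iint w\Psi=1$. For each $k\ge0$, the map $(Z,s)\mapsto\cL Z+sw$ is an isomorphism from $X^k\times\R$ onto $H^k_q$.
\end{prop}
\begin{proof}
As $\e>0$, \eqref{G1} is coercivity on $H^1_q$ up to a compact term. So the Fredholm alternative holds for $B$. By elliptic regularity, weak solutions with data in $H^k_q$ lie in $H^{k+2}_q$. Lemma \ref{kernel} shows that the kernel is $\R w$. The adjoint kernel is thus spanned by one function $\Psi$, and $\cL Z=g$ is solvable if and only if $\iint g\Psi=0$.

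By Lemma \ref{kernel} again, $\iint g\Psi\ne0$ for every smooth, compactly supported $g\le0$ with $g\not\equiv0$. These $g$ form a convex set, so $\Psi$ has one sign, say $\Psi\ge0$. It solves the linearised system with $-\gamma$ in place of $\gamma$. Hence it is smooth, it is positive by Lemma \ref{smp}, and we can normalise it.

Finally, $\cL Z+sw=g$ is solvable exactly for $s=\iint g\Psi$, and the condition $Z(0,*)=0$ selects one solution.
\end{proof}

\begin{prop}\label{deriv}
The velocity $\gamma$ and the front $W$ depend smoothly on $\e>0$, and $\partial_\e^nW\in X^k$ for all $n\ge1$ and $k\ge0$. Moreover
\begin{equation}\label{gdot}
\dot\gamma=\iint\chi\,w'\Psi.
\end{equation}
\end{prop}
\begin{proof}
Extend $f$ smoothly to $\R$, by zero on $(-\infty,0]$ and with negative values on $(1,+\infty)$. Let $W_1$ be the front for some $\e_1>0$. The map
$$(Z,\gamma,\e)\mapsto\cM(W_1+Z)-\chi f(W_1+Z)$$
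is smooth from $X^k\times\R^2$ to $H^k_q$. Indeed $W_1',W_1''\in H^k_q$, and $H^{k+2}_q$ embeds in $W^{k,\infty}$. By Proposition \ref{adjoint}, the implicit function theorem provides a smooth branch of solutions of \eqref{eq} near $\e_1$, with limits $0$ and $1$.

Lemma \ref{smp} excludes a maximum above $1$ and a negative minimum. By the uniqueness in Theorem \ref{known}, the branch consists of the normalised fronts. Differentiating \eqref{eq} gives $\cL\dot W+\dot\gamma w=\chi w'$. Integration against $\Psi$ yields \eqref{gdot}.
\end{proof}

\section{Proof of the two-sided bound}\label{s:main}

The integrand in \eqref{gdot} changes sign. To estimate the integral, fix $\e>0$ and put
$$\rho=w\Psi,\qquad h=\ln(w/\Psi),\qquad j=w(\cdot,*)\Psi(\cdot,0)-w(\cdot,0)\Psi(\cdot,*).$$
Then $\rho$ is a probability density, $\rho h'=w'\Psi-w\Psi'$ is integrable, and $j$ has the sign of $[h]$. Using the index $0$ for the line and $1$ for the strip, define
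$$m_0=\iint(1-\chi)\rho,\quad m_1=\iint\chi\rho,\quad P_0=\iint(1-\chi)\rho h',\quad P_1=\iint\chi\rho h',$$
and $P=P_0+P_1$. Integrating by parts in $x$ and using \eqref{gdot}, we find
\begin{equation}\label{P}
P=2\iint w'\Psi,\qquad P_1=2\dot\gamma.
\end{equation}

\begin{lem}\label{entropy}
We have
\begin{gather}
P_0+\e P_1=\gamma,\label{E1}\\
S:=\iint a\rho h'^2+d\iint\chi\rho(\partial_yh)^2+\int j\,[h]=\gamma P,\label{E2}\\
\gamma P<4Km_1.\label{E3}
\end{gather}
\end{lem}
\begin{proof}
Let $\zeta$ be Lipschitz and compactly supported on $\R\times Y$. Subtracting $B(\zeta w,\Psi)=0$ from $B(w,\zeta\Psi)=0$ removes the term in $f'$ and leaves
\begin{equation}\label{flux}
\iint\rho(ah'-\gamma)\zeta'+d\iint\chi\rho\,\partial_yh\,\partial_y\zeta+\int j\,[\zeta]=0.
\end{equation}
Let $\xi_N(x)=\xi(x/N)$, where $\xi\in C_c^\infty(\R)$ is even, equals $1$ near $0$, and is non-increasing in $|x|$.

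First take $\zeta=x\,\xi_N$. The last two terms of \eqref{flux} vanish, and $\zeta'\to1$ boundedly as $N\to\infty$. This gives \eqref{E1}.

Next take $\zeta=\xi_NT_k(h)$, where $T_k(t)=\max(-k,\min(t,k))$. Let $N\to\infty$ and then $k\to\infty$. The term containing $\xi_N'$ is $O(k/N)$. The term $\gamma\iint\xi_NT_k'(h)\rho h'$ tends to $\gamma P$ by dominated convergence. The three remaining integrands are non-negative and increase to those of $S$. This gives \eqref{E2}.

For \eqref{E3}, the inequality $\alpha\beta\ge-(\alpha-\beta)^2/4$, applied to the derivatives of $\ln w$ and $\ln\Psi$, shows that
$$w'\Psi'\ge-\tfrac14\rho h'^2,\qquad\partial_yw\,\partial_y\Psi\ge-\tfrac14\rho(\partial_yh)^2.$$
The exchange term obeys the same bound. Indeed, with $r=\sqrt{\rho(\cdot,*)\rho(\cdot,0)}$ and $t=[h]/2$, we have $j=2r\sinh t$ and
$$[w][\Psi]=\rho(\cdot,*)+\rho(\cdot,0)-2r\cosh t\ge2r(1-\cosh t)\ge-rt\sinh t=-\tfrac14j\,[h].$$
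Insert these three bounds in $B(w,\Psi)=0$. By \eqref{P} and \eqref{E2},
$$\iint\chi f'(W)\rho\ge\frac{\gamma P}2-\frac S4=\frac{\gamma P}4.$$
The left-hand side is strictly less than $Km_1$, since $f'(W)=0<K$ near $x=-\infty$.
\end{proof}

\begin{prop}\label{ode}
The function $\Gamma=\gamma^2$ satisfies
$$0<\dot\Gamma<\min\Big(4K,\frac\Gamma\e\Big)\quad\text{for all }\e>0,\qquad\qquad\dot\Gamma>\frac{\Gamma^2}{4K}\quad\text{for }\e\le1.$$
\end{prop}
\begin{proof}
Put $p_i=P_i/m_i$. In \eqref{E2}, keep only the first term of $S$, and apply the Cauchy--Schwarz inequality on the line and in the strip separately:
\begin{equation}\label{CS}
m_0p_0^2+\e m_1p_1^2\le\gamma(m_0p_0+m_1p_1).
\end{equation}
Since $m_0+m_1=1$, identity \eqref{E1} reads
$$J:=m_0(p_0-\gamma)=m_1(\gamma-\e p_1).$$
So \eqref{CS} says that $J(p_1-p_0)\ge0$. According as $J$ is positive, zero or negative, we obtain
$$\gamma<p_0\le p_1<\frac\gamma\e,\qquad\text{or}\qquad(p_0,p_1)=\Big(\gamma,\frac\gamma\e\Big),\qquad\text{or}\qquad\frac\gamma\e<p_1\le p_0<\gamma.$$
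In each case $P_0>0$ and $P_1>0$. By \eqref{P}, \eqref{E1} and \eqref{E3},
$$\dot\Gamma=\gamma P_1>0,\qquad\Gamma-\e\dot\Gamma=\gamma P_0>0,\qquad\dot\Gamma<\gamma P<4K.$$
If $\e\le1$, the third case cannot occur, so $p_0,p_1\ge\gamma$. Then $4Km_1>\gamma P\ge\Gamma$, and $\dot\Gamma=\gamma m_1p_1\ge m_1\Gamma>\Gamma^2/(4K)$.
\end{proof}

We have $c(D)^2=D\,\Gamma(d/D)$. Its derivative in $D$ is $\Gamma-\e\dot\Gamma>0$, and $c(D)^2/D$ decreases because $\dot\Gamma>0$. Since $\Gamma(0^+)=c_\infty^2$, integrating the bounds on $\dot\Gamma$ over $(0,d/D)$ gives \eqref{two} and \eqref{low}. This proves Theorem \ref{main}, except for the optimality, which is shown at the end of Section \ref{s:comp}.

\section{The expansion of $c(D)$}\label{s:exp}

Here $\e$ ranges over $(0,\e_0]$. We say that a family of functions $Z$ is \emph{bounded in $\cH$} if $\|\partial_x^kZ\|_1$ is bounded for each $k\ge0$. Since $q\ge1$, the Sobolev embedding gives
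\begin{equation}\label{prod}
\|Z_1\cdots Z_l\|_0\le C_l\|Z_1\|_1\cdots\|Z_l\|_1.
\end{equation}

\begin{lem}\label{wbound}
The family $w$ is bounded in $\cH$.
\end{lem}
\begin{proof}
By \eqref{G2} and \eqref{ids}, $\|w\|_1\le C|w|_R\le C$. For $k\ge1$, the function $\cL\partial_x^kw$ is a linear combination of terms $\chi f^{(l)}(W)\,\partial_x^{k_1}w\cdots\partial_x^{k_l}w$ with all $k_i<k$. We conclude by induction, using \eqref{G2} and \eqref{prod}.
\end{proof}

\begin{lem}\label{uniform}
Let $Z\in\bigcap_kX^k$ and $s\in\R$ depend on $\e$, and put $g=\cL Z+sw$. If $\|\partial_x^kg\|_0$ is bounded for each $k$, then $s$ is bounded and $Z$ is bounded in $\cH$.
\end{lem}
\begin{proof}
Put $N=|s|+|Z|_R$. Differentiate the equation in $x$ and use \eqref{G2}, \eqref{prod} and Lemma \ref{wbound}. By induction,
$$\|\partial_x^kZ\|_1\le C_k\Big(N+\sum_{i\le k}\|\partial_x^ig\|_0\Big).$$
It remains to bound $N$. Suppose that $N\to\infty$ along a sequence $\e_n$, and divide $Z,s,g$ by $N$. Now $|s_n|+|Z_n|_R=1$, $\|g_n\|_0\to0$, and $Z_n$ is bounded in $\cH$.

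By Lemma \ref{wbound} and \eqref{ids}, the functions $W_n,Z_n$ and their $x$-derivatives of any order are bounded in $H^1_{\rm loc}\big(\R;\R\times H^1(-L,0)\big)$. They are therefore locally equicontinuous. Along a subsequence, $\e_n\to\bar\e\ge0$, $\gamma_n\to\bar\gamma>0$, $s_n\to\bar s$, and $W_n,w_n,Z_n$ converge locally uniformly, with all their $x$-derivatives, to $\bar W,\bar w,\bar Z$. Both $\bar w$ and $\bar Z$ lie in $H^1_q$. With the limiting coefficients, $\bar W$ solves \eqref{eq}, and
$$\bar\cL\bar w=0,\qquad\bar\cL\bar Z=-\bar s\,\bar w,\qquad\bar Z(0,*)=0,\qquad|\bar s|+|\bar Z|_R=1.$$
The equations first hold in the weak sense. They express $\partial_{yy}$ through $x$-derivatives, so the limits are smooth and satisfy \eqref{bc}, even if $\bar\e=0$.

By \eqref{G2} and \eqref{ids}, $C|w_n|_R^2\ge\iint w_n^2=LF(1)/\gamma_n$. Hence $\bar w\not\equiv0$, and $\bar w>0$ by Lemma \ref{smp}. Inequality \eqref{G1} passes to the limit for each fixed test function, by dominated convergence. The proof of Lemma \ref{kernel} uses only these two facts and Lemma \ref{smp}, so it applies to $\bar\cL$.

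One of $\pm\bar Z$ is a subsolution. Thus $\bar Z$ is a multiple of $\bar w$, and $\bar s=0$. Since $\bar Z(0,*)=0$, also $\bar Z=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Write $W^{(n)}$ and $\gamma^{(n)}$ for the derivatives in $\e$. Differentiating \eqref{eq} $n\ge1$ times gives
$$\cL W^{(n)}+\gamma^{(n)}w=n\chi\,\partial_x^2W^{(n-1)}-\sum_{i=1}^{n-1}\binom ni\gamma^{(i)}\partial_xW^{(n-i)}+\chi G_n.$$
Here $G_n$ is a linear combination of terms $f^{(l)}(W)W^{(i_1)}\cdots W^{(i_l)}$ with $1\le i_1,\dots,i_l<n$. For $n=1$ the right-hand side is $\chi w'$.

By Lemmas \ref{wbound} and \ref{uniform}, estimate \eqref{prod} and induction on $n$, each $\gamma^{(n)}$ is bounded on $(0,\e_0]$ and each $W^{(n)}$ is bounded in $\cH$. So $\gamma$ extends to a $C^\infty$ function on $[0,+\infty)$. Taylor's formula gives the expansion, with $b_n=d^n\gamma^{(n)}(0)/n!$. As $b_1=d\,\dot\Gamma(0)/(2c_\infty)$, its bounds follow from Proposition \ref{ode}.
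\end{proof}

\begin{rmq}
A bound in $\cH$ is a bound in $L^\infty$. So the rescaled profiles also have an expansion to all orders in $1/D$, uniformly on $\R\times Y$. Its leading term is the front of the hypoelliptic system of \cite{D17}, that is, of \eqref{eq} with $\e=0$.
\end{rmq}

\section{Comparison with $c_0$}\label{s:comp}

\subsection{The upper bound}

\begin{lem}\label{oneD}
Let $\lambda>0$ and $z\in C^1(\R;[0,1])$, with $(z^2+z'^2)e^{-\lambda x}$ integrable. Then
$$2\int F(z)e^{-\lambda x}\le\frac{c_0^2}{\lambda^2}\int z'^2e^{-\lambda x}.$$
\end{lem}
\begin{proof}
Define $Q\in C([0,1])$ by $Q(\phi)=\phi'$, with $\phi$ as in \eqref{homo}, and let $G(s)=\int_0^sQ$. Then $Q\,dQ/ds=c_0Q-f$. Hence $0\le Q(s)\le c_0s$ and $2F=2c_0G-Q^2$. An integration by parts gives
$$2\int F(z)e^{-\lambda x}=\int\Big(\frac{2c_0}\lambda Q(z)z'-Q(z)^2\Big)e^{-\lambda x}.$$
The expression in parentheses is at most $c_0^2z'^2/\lambda^2$.
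\end{proof}

Let $V$ be a classical solution of $\cM V=\chi f(V)+g$ with values in $[0,1]$. Suppose that $V$ and its first two derivatives are bounded, and are $O(e^{\lambda_1x})$ at $-\infty$. For $0<\lambda<2\lambda_1$, multiply the equation by $\frac2\lambda V'e^{-\lambda x}$ and integrate by parts. This gives
\begin{equation}\label{weighted}
\iint\Big(\frac{2\gamma}\lambda-a\Big)V'^2e^{-\lambda x}+\int\cE(V)e^{-\lambda x}=2\iint\chi F(V)e^{-\lambda x}+\frac2\lambda\iint gV'e^{-\lambda x}.
\end{equation}
In the rest of this section the fronts are translated so that $\max_YW(0,\cdot)=\theta$.

\begin{prop}\label{upper}
We have $c(D)<\bar c(D)$ for all $D>0$, and $c_\infty<c_0/2$.
\end{prop}
\begin{proof}
Let $\e<1$. By Lemma \ref{tail} we may take $V=W$, $g=0$ and $\lambda=2\gamma$ in \eqref{weighted}. With this choice the line drops out of the first integral. Put
$$E=\int\cE(W)e^{-2\gamma x},\qquad T=2\iint\chi F(W)e^{-2\gamma x}.$$
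The normalisation gives $0<T\le LF(1)/\gamma$. By \eqref{weighted} and Lemma \ref{oneD}, applied for each $y$,
$$T-E=(1-\e)\iint\chi W'^2e^{-2\gamma x}\ge(1-\e)\frac{4\gamma^2}{c_0^2}\,T.$$
Therefore
\begin{equation}\label{gap}
\frac{4(1-\e)\gamma^2}{c_0^2}\le1-\frac{\gamma E}{LF(1)}.
\end{equation}

We claim that $E>0$ and that $\liminf_{\e\to0}E>0$. Otherwise $E\to0$ along a sequence $\e_n$ that is constant or tends to $0$. In both cases $\gamma_n\to\bar\gamma>0$, and $\osc_YW_n\to0$ in $L^2_{\rm loc}(\R)$ by \eqref{osc}. The functions $U_n=W_n(\cdot,*)$ solve $-U_n''+\gamma_nU_n'=-\mu[W_n]$. So a subsequence converges locally uniformly to a bounded solution of $U''=\bar\gamma U'$, that is, to a constant. This constant is $0$, because $U_n\le\theta e^{\gamma_nx}$ for $x\le0$. But $\osc_YW_n\ge\theta-U_n$ for $x\ge0$, which is a contradiction.

Now \eqref{gap} gives $c_\infty<c_0/2$, and $c(D)<c_0D/(2\sqrt{D-d})$ for $D>d$. For $D\le2d$, monotonicity gives $c(D)\le c(2d)<c_0\sqrt d$.
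\end{proof}

\subsection{Limit as $L\to0$, optimality}

\begin{prop}\label{thin}
Fix $f,d,D$ and $m\in(0,1)$. Let $L\to0$ with $\mu L=m/(1-m)$. Then
$$c(D)^2\to c_0^2\,m\big((1-m)D+md\big),\qquad c_\infty^2\to c_0^2\,m(1-m).$$
\end{prop}
\begin{proof}
Here $L/|Y|=m$ and $|Y|\to0$. Proposition \ref{upper} bounds $\gamma$ from above, and \eqref{ids} gives $\gamma^2\ge2m\min(1,\e)F(1)$. Let $U=W(\cdot,*)$. By \eqref{ids} and \eqref{osc}, $\int U'^2\le\mu LF(1)/\gamma$ is bounded and $\osc_YW\to0$ in $L^2(\R)$.

Along a subsequence, $\gamma\to\bar\gamma>0$ and $U$ converges locally uniformly to a non-decreasing function $z$. Average \eqref{eq} over $Y$, which removes $AW$, and pass to the limit in the sense of distributions:
$$-(1-m+m\e)z''+\bar\gamma z'=mf(z).$$
By the normalisation, $z\ge\theta$ for $x\ge0$. By Lemma \ref{tail}, $z\le\theta e^{\bar\gamma x/\max(1,\e)}$ for $x\le0$. Hence $z(-\infty)=0$, $z(0)=\theta$ and $z'(0)>0$. So $z(+\infty)$ is a zero of $f$ above $\theta$, and equals $1$. Uniqueness of the velocity in \eqref{homo} gives $\bar\gamma^2=c_0^2m(1-m+m\e)$, which is the first claim.

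By \eqref{two}, $|\gamma(\e)^2-c_\infty^2|\le4K\e$ for all $\mu$ and $L$. Letting $L\to0$ and then $\e\to0$ gives the second claim.
\end{proof}

The supremum of $c_0^2m((1-m)D+md)$ over $m\in(0,1)$ is $\bar c(D)^2$. It is attained at $m=D/(2(D-d))$ if $D>2d$, and approached as $m\to1$ otherwise. The choices $m=1/2$ and $m\to0$ give the supremum and the infimum of $c_\infty$. This completes the proof of Theorem \ref{compare}.

We next recall a cut-off procedure. Let $f$ satisfy Assumption \ref{asf} with $\theta=0$. Take a smooth non-decreasing function $\tau$ that vanishes exactly on $(-\infty,-2]$ and equals $1$ on $[-1,+\infty)$, and set
\begin{equation}\label{cut}
f_n(s)=\tau(n^{-1}\ln s)\,f(s).
\end{equation}
The $f_n$ satisfy Assumption \ref{asf}, are uniformly Lipschitz, and increase to $f$. Since $f(s)\le Ks$, we have $\max f_n'\le K+O(1/n)$. It is classical that $c_0(f_n)$ increases to the minimal velocity $c_0(f)$; see \cite{BN}.

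For $f(s)=s(1-s)$ one has $K=1$ and $c_0=2$. So $c_0^2/(4K)$ can be made as close to $1$ as we wish under Assumption \ref{asf}. In the limit of Proposition \ref{thin},
$$\frac{c(D)^2-c_\infty^2D}{4Kd}\to\frac{c_0^2}{4K}\,m^2,\qquad\frac{c_\infty^4d/(4K)}{c(D)^2-c_\infty^2D}\to\frac{c_0^2}{4K}\,(1-m)^2.$$
Taking $m$ near $1$ shows that \eqref{two} is optimal, and taking $m$ near $0$ shows that \eqref{low} is optimal. This completes the proof of Theorem \ref{main}.

\section{Positive nonlinearities and the half-plane}\label{s:ext}

We prove Theorem \ref{ext}. Let $f_n$ be given by \eqref{cut} if $\theta=0$, and let $f_n=f$ otherwise.

\begin{proof}[Proof of i)]
Only the case $\theta=0$ is new. Fix $\e$, and let $(\gamma_n,W_n)$ be the front for $f_n$, with $W_n(0,*)=1/2$.

A non-decreasing front for a nonlinearity $\tilde f\ge f_n$ has velocity at least $\gamma_n$. Otherwise it would be a supersolution, and not a solution, of the problem with $f_n$ and $\gamma_n$, contrary to Theorem \ref{known} i). In particular $\gamma_n$ is non-decreasing in $n$. It is bounded by Theorem \ref{compare}. Its limit $\gamma$ is a lower bound for the velocities of the non-decreasing fronts for $f$.

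By elliptic estimates, a subsequence of $W_n$ converges in $C^2_{\rm loc}$ to a non-decreasing solution $W$ of \eqref{eq} with bounded gradient. By \eqref{ids} and Fatou's lemma, $\int\cE(W)$ and $\iint\chi f(W)$ are finite. So the limits of $W$ at $\pm\infty$ are uniform, are constant on $Y$, and are zeros of $f$. Since $W(0,*)=1/2$, they are $0$ and $1$. Hence $\gamma$ is the minimal velocity.

The constants $c_\infty(f_n)$ are also non-decreasing and bounded. Call their limit $c_\infty>0$. The monotonicity properties and the inequalities for $f_n$ pass to the limit, and \eqref{two} then gives $c(D)/\sqrt D\to c_\infty$.
\end{proof}

\begin{proof}[Proof of ii)]
We construct a travelling supersolution. In this proof $\gamma$ is any number larger than $\bar c(D)/\sqrt D$, and $\cM$ is defined with this $\gamma$. With $a_*=\max(1,2\e)$, the condition on $\gamma$ reads $a_*-\e>c_0^2a_*^2/(4\gamma^2)$. So for $\lambda$ slightly smaller than $2\gamma/a_*$ there is $\kappa>0$ such that
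\begin{equation}\label{choice}
\frac{2\gamma}\lambda-a-\chi\frac{c_0^2}{\lambda^2}\ge\kappa,\qquad\lambda<\frac{2\gamma}{\max(1,\e)}.
\end{equation}

Choose $\delta>0$ and a smooth compactly supported function $V_0$, with values in $[0,1-2\delta]$, that lies above $(\mu u_0,v_0)$. We take it independent of $y$ near $y=0$, with $[V_0]=0$. Choose a smooth compactly supported $\omega\ge0$ such that $\delta\omega\ge\cM V_0$. In the strip of width $L=n$, with $n$ large, consider
\begin{equation}\label{forced}
\cM V=\chi f_n(V)+\omega\,(1-\delta-V)^+.
\end{equation}
The function $V_0$ is a subsolution. By Theorem \ref{compare}, the front for $f_n$ in this strip has velocity less than $\gamma$. Once translated so as to exceed $1-\delta$ on the supports of $\omega$ and $V_0$, it is a supersolution above $V_0$. Monotone iteration gives a solution $V_n$ between the two.

Lemma \ref{tail} applies to $V_n$ near $-\infty$, so we may use \eqref{weighted}, with $0\le g\le\omega$. By Lemma \ref{oneD}, the bound $c_0(f_n)\le c_0$ and \eqref{choice},
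$$\kappa\iint V_n'^2e^{-\lambda x}\le\frac2\lambda\iint\omega\,|V_n'|\,e^{-\lambda x}.$$
By the Cauchy--Schwarz inequality, the left-hand side is bounded independently of $n$. The identity $\iint V_n^2e^{-\lambda x}=\frac2\lambda\iint V_nV_n'e^{-\lambda x}$ then bounds $\iint V_n^2e^{-\lambda x}$ as well.

Local elliptic estimates are uniform in $n$. So a subsequence of $V_n$ converges to a function $V\ge V_0$ on the line and the half-plane, with bounded gradient, such that
$$\cM V\ge\chi f(V),\qquad\iint V^2e^{-\lambda x}<+\infty.$$
It follows that $V\to0$ as $x\to-\infty$, uniformly in $y$. The comparison principle of \cite{BRR}, which only requires $f$ to be Lipschitz, shows that $(\mu u,v)$ stays below $V(x+\gamma t,\cdot)$ in the rescaled variables. Thus it tends to $0$ uniformly on $x\le-\tilde\gamma t$ for every $\tilde\gamma>\gamma$. The region $x\ge\tilde\gamma t$ is treated by symmetry.
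\end{proof}

\end{document}
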